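\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{indentfirst}

\newtheoremstyle{alg}{3pt}{3pt}{}{}{\bfseries}{.}{\newline}{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{alg}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\veps}{\varepsilon}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\fail}{\textsc{fail}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{S}
\DeclareMathOperator{\Alt}{A}
\DeclareMathOperator{\AltOn}{Alt}
\DeclareMathOperator{\SymOn}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\prob}{P}
\DeclareMathOperator{\Ex}{E}

\title{Recognition of alternating groups of unknown degree in subpolynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

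\begin{document}
\maketitle

\begin{abstract}
We give a Monte-Carlo algorithm that tests whether a black-box group is alternating or symmetric of some degree $n\le N$ and, if so, finds $n$ and standard generators. It uses a bounded number of random elements and $N^{o(1)}$ group operations. If the orders of these random elements are available, then $\mcO(\log^2N)$ group operations suffice. In earlier black-box algorithms, both the number of random elements and the number of operations grow at least linearly with the degree.

The error is two-sided, but the generators are always verified. For matrix groups of dimension $d$, in any representation, the cost is that of $\mcO(1)$ random elements and $\mcO(\log^2d)$ matrix multiplications.
\end{abstract}

\section{Introduction}

Alternating groups are among the basic cases to which the algorithms of the matrix group recognition project reduce \cite{LG}. They may arrive in any representation, so one wants to recognise them as black-box groups. Beals and Babai \cite{BB} showed that this is possible in polynomial time. For a known degree, nearly linear algorithms were given by Bratus and Pak \cite{BP}, who use an order oracle and a strong form of Goldbach's conjecture, and by Beals, Leedham-Green, Niemeyer, Praeger and Seress \cite{B03}, who use neither. Jambor, Leuner, Niemeyer and Plesken \cite{JLNP} replaced the degree by an upper bound $N$. For a fixed error probability and a bounded number of generators, their algorithm takes $\mcO(N\log^2N)$ random elements and group operations.

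Each of these nearly linear algorithms waits for an event of probability $\mcO(1/n)$, such as the appearance of an $n$-cycle or of two overlapping $3$-cycles. A linear cost may well seem unavoidable, since one has to build a cycle through all the points and to tell $\Alt_n$ from $\Alt_{n+1}$. We show that it can be avoided.

We use the model of \cite{JLNP}. A \emph{group operation} is a multiplication, inversion or comparison in a finite group $G$, and \emph{random elements} of $G$ are independent and uniformly distributed. Logarithms are natural, and
\[
L(x):=\exp\sqrt{\log x\,\log\log x}=x^{o(1)}.
\]

\begin{theorem}\label{thm:main}
There is a Monte-Carlo algorithm which, given a black-box group $G$, an integer $N\ge9$ and $0<\veps\le1/2$, behaves as follows with probability at least $1-\veps$. If $G\cong\Alt_n$ or $G\cong\Sym_n$ with $9\le n\le N$, it returns this isomorphism type and standard generators of $G$. For every other group it returns \fail. It uses $\mcO(\log\veps^{-1})$ random elements and
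\begin{enumerate}
\item[(a)] $\mcO(L(N)^{3/2}\log\veps^{-1})$ group operations, or
\item[(b)] $\mcO(\log^2N\,\log\veps^{-1})$ group operations, if an oracle supplies the orders of the random elements.
\end{enumerate}
Any elements it returns are standard generators of a subgroup of the stated type. After a correct answer, let $\lambda$ be the isomorphism onto $\Alt_n$ or $\Sym_n$ that they define. Then $i^{\lambda(g)}$ can be computed deterministically with $\mcO(\log n)$ group operations, for any $g\in G$ and any point $i$.
\end{theorem}

Bound (b) is within a factor $\mcO(\log N)$ of the best possible for fixed $\veps$ (Proposition~\ref{prop:lower}). For matrix groups it is attained without an oracle. Let $\omega>2$ be such that two $d\times d$ matrices can be multiplied with $\mcO(d^\omega)$ field operations.

\begin{corollary}\label{cor:matrix}
For a subgroup of $\mathrm{GL}_d(q)$ or $\mathrm{PGL}_d(q)$, the task of Theorem~\ref{thm:main} can be solved, with no upper bound on $n$, using $\mcO(\log\veps^{-1})$ random elements and $\mcO(d^\omega\log^2(2d)\log\veps^{-1})$ field operations.
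\end{corollary}

By comparison, the specialised methods of \cite{B05} recognise absolutely irreducible representations with about $d^{1/2}$ random elements and matrix multiplications.

Two results about arbitrary finite groups make the algorithm possible. The first lets us measure a cycle, and verify a presentation, in logarithmic time. The second lets us prove that $G$ has a normal alternating subgroup before we know its degree.

\begin{theorem}\label{thm:length}
Let $t,g$ be elements of a black-box group, with $t$ of order $3$. The least $\ell\ge1$ such that $(t\,t^{g^\ell})^2\ne1$ can be computed deterministically with $\mcO(\log(2\ell))$ group operations.
\end{theorem}

\begin{theorem}\label{thm:dense}
Let $G$ be a finite group with a subgroup $H\cong\Alt_m$, where $m\ge7$. Let $T$ be the set of $3$-cycles of $H$, and let $D$ be the conjugacy class of $G$ containing $T$. If $|T|>\frac34|D|$, then $\langle D\rangle\cong\Alt_n$ for some $n$ with $0.908\,n<m\le n$. Under this isomorphism $D$ is the set of $3$-cycles and $H$ is the alternating group on $m$ of the points.
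\end{theorem}

Unlike the algorithm of \cite{JLNP}, ours has two-sided error: with probability at most $\veps$ it may mistake a proper subgroup for $G$. One can exclude this, as in \cite{JLNP}, by applying the nearly linear test of \cite{B03} to a generating set of $G$. If the isomorphism type of $G$ is known in advance, no such test is needed and our algorithm is Las Vegas. The results are asymptotic. We have not optimised the constants, which are large, and we have not implemented the algorithm. We do not know whether a polylogarithmic bound holds for black-box groups without an order oracle.

Several ideas are borrowed. Checking many of Carmichael's relations with one commutator is a device from short presentations \cite{BCLO,GKKL}. Shrinking supports by commutators goes back to Bochert and is used in \cite{BBS}, and short words in two random permutations serve as random elements in \cite{HSZ}. The smoothness trade-off behind (a) is the one familiar from integer factorisation, which Sutherland \cite{Suth} applied to generic groups. The second moment argument in Proposition~\ref{prop:seeds} follows Eberhard and Virchow \cite{EV}. Finally, passing from overlapping $3$-cycles to a long cycle is modelled on the bolstering elements of \cite{JLNP}.

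Section~\ref{sec:prelim} collects notation and quoted results, and Section~\ref{sec:outline} sketches the algorithm. Section~\ref{sec:details} contains the procedures and the proofs of the statements above. The probability estimates needed there are proved in Section~\ref{sec:prob}.

\section{Preliminaries}\label{sec:prelim}

Permutations act on the right, $a^g=g^{-1}ag$ and $[a,b]=a^{-1}a^b$. We write $\supp g$ for the set of points moved by $g$. \emph{Standard generators} of a group isomorphic to $\Alt_n$ are the preimages, under some isomorphism, of
\[
s=(1,2)^{n-1}(3,4,\dots,n),\qquad t=(1,2,3).
\]
These are the generators used in \cite{JLNP}. For $\Sym_n$ we add the preimage of $(1,2)$. Since $\Aut(\Alt_n)=\Sym_n$ for $n\ge7$, cycle types do not depend on the isomorphism.

We count only group operations and calls to the oracles. Apart from reading the orders, the remaining work is integer arithmetic of cost polynomial in $\log N$ per group operation. We use the following known results.

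\begin{enumerate}
\item[(P1)] (Carmichael \cite{Carm}.) For a finite set $I$, the generators $x_i$ $(i\in I)$ and relations $x_i^3=(x_ix_j)^2=1$ $(i\ne j)$ define $\AltOn(I\cup\{\alpha,\beta\})$, where $\alpha,\beta$ are two further points and $x_i=(\alpha,\beta,i)$.
\item[(P2)] (See \cite[Theorem 5.2A]{DM}.) For $m\ge10$, every proper subgroup of $\Alt_m$ of index less than $2m$ is a point stabiliser. Hence, for $n<2m$, a subgroup of $\Sym_n$ isomorphic to $\Alt_m$ is the alternating group on $m$ of the points.
\item[(P3)] (See \cite{DM}.) If the supports of $y$ and $z$ share exactly $k$ points, then $[y,z]$ moves at most $3k$ points. If $k=1$, it is a $3$-cycle.
\item[(P4)] (\cite[Theorem 2.1]{FJRST}.) For each $k$ there is $\eta>0$ such that, with probability $1-o(1)$, the $4$-regular Schreier graph of two random elements of $\Sym_n$ on $k$-tuples of distinct points has second eigenvalue at most $4-\eta$.
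\item[(P5)] (\cite{CEP}.) Call an integer \emph{$B$-smooth} if it has no prime factor above $B$. For fixed $\theta>0$, the number of $L(x)^\theta$-smooth positive integers up to $x$ is $xL(x)^{-1/(2\theta)+o(1)}$.
\item[(P6)] (\cite[Theorem 1]{MSP}; see also \cite[Lemma 2.7]{EV}.) If $n$ is large and $h\in\Sym_n$ has at most $\sqrt n$ fixed points, then $|\chi(h)|\le\chi(1)^{63/64}$ for every irreducible character $\chi$ of $\Sym_n$.
\end{enumerate}

Write $a\sim b$ if $(ab)^2=1$. This relation is symmetric, and it is preserved when both elements are inverted or are conjugated by the same element. A \emph{star} is a family $(x_i)_{i\in I}$ of elements of order $3$ with $x_i\sim x_j$ for $i\ne j$. By (P1), it defines a homomorphism from $\AltOn(I\cup\{\alpha,\beta\})$ onto the group it generates, which is injective if $|I|\ge3$. We denote elements of that group by the corresponding permutations. For example,
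\begin{equation}\label{eq:transp}
x_ix_j^{-1}x_i=(\alpha,\beta)(i,j)\qquad(i\ne j).
\end{equation}

A \emph{random word} of length $j$ in $w_1,w_2$ is a product of $j$ independent factors, each equal to $1$ with probability $1/2$ and to each of $w_1^{\pm1},w_2^{\pm1}$ with probability $1/8$. Its inverse has the same distribution. Call a pair of permutations of $n$ points \emph{mixing} if, for every $j\ge\kappa\log n$, a random word of length $j$ sends each tuple of at most $250$ distinct points to a tuple whose distribution is within total variation distance $1/n$ of uniform. By (P4), we can fix the constant $\kappa$ so that a random pair in $\Sym_n$ is mixing with probability $1-o(1)$. The same then holds in $\Alt_n$, which contains a quarter of all pairs. In the algorithms, all random words have length $\lceil\kappa\log(2N)\rceil$.

The symbols $C_0,\dots,C_3$ and $n_0$ denote sufficiently large absolute constants, with $n_0$ chosen last. A probability is $\Omega(1)$ if it exceeds a positive absolute constant for all large $n$.

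\section{Brief outline of the algorithm}\label{sec:outline}

Suppose first that $G$ is $\Alt_n$ or $\Sym_n$. Call $z\in G$ a \emph{seed} if
\[
n/20\le|\supp z|\le n/10.
\]
We obtain a seed as a power of a random element. This is the only step in which parts (a) and (b) of Theorem~\ref{thm:main} differ. Repeated commutators turn the seed into a $3$-cycle $c$. A binary search among the powers of another random element then finds one that maps one point of $c$ to another. This yields a subgroup $H\cong\Alt_m$ with $m\ge0.99n$, and Theorem~\ref{thm:length} tells us $m$.

Next we test whether most conjugates of a $3$-cycle of $H$ are $3$-cycles of $H$. From here on no assumption on $G$ is needed. If most of them are, Theorem~\ref{thm:dense} provides a normal subgroup $K\cong\Alt_n$, and so an action of $G$ on $n$ points.

Finally we take a random element apart, one cycle at a time, and join its cycles into a single cycle. There are about $\log n$ cycles, and each costs $\mcO(\log N)$ operations. If the element has no fixed points, we obtain the degree and the standard generators. What is left of the element reveals whether $G$ is $\Alt_n$, $\Sym_n$ or neither.

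\section{Details of the algorithm}\label{sec:details}

Every procedure below can be run in any finite group, and the bounds on its cost hold in any finite group.

\subsection{Chains}

A \emph{chain} in $G$ is a triple $(t,g,e)$, where $t,g\in G$, the order of $t$ is $3$, and $e=\pm1$. Its \emph{terms} are $t_0=t$ and $t_{i+1}=(t_i^g)^e$. Its \emph{length} is the least $\ell\ge1$ with $t_0\not\sim t_\ell$, which exists because $t_{2|g|}=t_0$. We have $t_i\sim t_j$ if and only if $t_0\sim t_{|i-j|}$. Hence any $\ell$ consecutive terms form a star.

Put $\tau_i:=(t_0t_1^{-1}t_0)^{g^i}$ and $u[a,d]:=\tau_{a+d-1}\cdots\tau_{a+1}\tau_a$. Then
\begin{equation}\label{eq:u}
\begin{gathered}
u[0,d]=g^{-d}(g\tau_0)^d,\qquad u[a,d]=u[0,d]^{g^a},\\
u[a,2d]=u[a+d,d]\,u[a,d].
\end{gathered}
\end{equation}
Thus each $t_i$ and each $u[a,d]$ can be computed with logarithmically many operations. If $\ell\ge2$, then $\tau_0^2=1$ by \eqref{eq:transp}, and so $\tau_i=t_it_{i+1}^{-1}t_i$ for either value of $e$. For $1\le d<\ell$, in any star of consecutive terms containing $t_a,\dots,t_{a+d}$, we therefore have
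\begin{equation}\label{eq:cycle}
u[a,d]=(\alpha,\beta)^d\,(a,a+1,\dots,a+d).
\end{equation}

\begin{lemma}\label{la:double}
Let $1\le a,d<\ell$ and $f=(-1)^d$. Then $a+d<\ell$ if and only if $t^{u[a,d]}=t^f$.
\end{lemma}
\begin{proof}
Put $u=u[a,d]$. If $a+d<\ell$, apply \eqref{eq:cycle} in the star $t_0,\dots,t_{\ell-1}$. There $u$ fixes the point $0$, so $t^u=t^f$.

Conversely, suppose $t^u=t^f$. In the star $t_a,\dots,t_{a+d}$, formula \eqref{eq:cycle} gives $t_j^u=t_{j+1}^f$ for $a\le j<a+d$. For these $j$, conjugation by $u$ shows that $t_0\sim t_j$ implies $t_0\sim t_{j+1}$. Since $a<\ell$, we know that $t_0\sim t_j$ for $1\le j\le a$. Hence this holds for $1\le j\le a+d$.
\end{proof}

\begin{algorithm}[\textsc{Length}]
\textit{Input:} A chain $(t,g,e)$.\\
\textit{Output:} Its length $\ell$.\\
\textit{Algorithm:} The comparisons with $\ell$ are made by Lemma~\ref{la:double}.
\begin{enumerate}
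\item If $t_0\not\sim t_1$, return $1$. Otherwise set $d:=1$.
\item While $d+d<\ell$, double $d$. Then set $a:=d$.
\item While $d>1$, halve $d$, and then replace $a$ by $a+d$ if $a+d<\ell$.
\item Return $a+1$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Step~3 maintains $a<\ell\le a+d$, so the output is correct. In Step~2 we store $g^d$ and $u[0,d]$ for each $d$, and in Step~3 we keep $g^a$ up to date. By \eqref{eq:u}, each of the $\mcO(\log(2\ell))$ iterations takes a bounded number of operations. This holds for both signs $e$, and the theorem is the case $e=1$.
\end{proof}

We always abandon \textsc{Length} once $d>2N$. With $\mcO(\log N)$ operations it then either finds $\ell$ or shows that $\ell>2N$.

\subsection{Construction of a long chain}

The first procedure proposes seeds. It has one version for each part of Theorem~\ref{thm:main}.

\begin{algorithm}[\textsc{Seeds}]
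\textit{Input:} A group $G$ and a bound $N$.\\
\textit{Output:} A list of elements of $G$.\\
\textit{Algorithm:}
\begin{enumerate}
\item[(a)] Choose random $a,b\in G$. For each power of two $M$ with $16\le M<2N$, set
\[
B:=L(M)^{1/\sqrt2},\qquad Q:=\lceil L(M)^{3/4}\rceil,\qquad E:=\prod_{p\le B\text{ prime}}p^{\lfloor\log_pM\rfloor},
\]
and list the elements $(ab^i)^E$ for $1\le i\le Q$.
\item[(b)] Choose a random $a\in G$ and ask for its order. If $\log|a|\le C_0\log^2N$, list $a^E$, where $E$ is the odd part of $|a|$.
\end{enumerate}
\end{algorithm}

\begin{algorithm}[\textsc{ThreeCycle}]
\textit{Input:} Elements $z,w_1,w_2\in G$ and a bound $N$.\\
\textit{Output:} An element of $G$.\\
\textit{Algorithm:} Set $y:=z$. Repeat $\lceil4\log N\rceil+1$ times: form a random word $r$ in $w_1,w_2$, and replace $y$ by $[y,z^r]$ unless this commutator is trivial. Return $y$.
\end{algorithm}

A random conjugate of a $3$-cycle $c$ meets $c$ with probability only $\mcO(1/n)$. The next procedure examines many conjugates at once by multiplying them together.

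\begin{algorithm}[\textsc{Link}]
\textit{Input:} Elements $c,g\in G$ and a bound $N$.\\
\textit{Output:} At most two chains.\\
\textit{Algorithm:} Write $P_d:=c^gc^{g^2}\cdots c^{g^d}$, so that $P_{2d}=P_dP_d^{g^d}$.
\begin{enumerate}
\item Find the least power of two $d\le N$ with $[c,P_d]\ne1$. If there is none, return nothing.
\item Set $a:=0$. While $d>1$, halve $d$, and then replace $a$ by $a+d$ if $c$ commutes with $P_d^{g^a}$. Set $f:=g^{a+1}$.
\item For each $b\in\{c,c^{-1}\}$, set $t:=[b^{-1},b^f]$, and output the chain $(t,ft^{-1},1)$ if $t$ has order $3$.
\end{enumerate}
\end{algorithm}

Let $c=(v,v',v'')$ be a $3$-cycle in $\Sym_n$. Say that $g$ \emph{links} $c$ if the cycle of $g$ through $v$ has length $m$, and $v'=v^{g^j}$ and $v''=v^{g^i}$, where
\begin{equation}\label{eq:link}
\begin{gathered}
0.99n\le m\le n-2,\qquad 0.4n\le i\le0.5n,\\
1\le j\le0.1n,\qquad \gcd(j,m)=1.
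\end{gathered}
\end{equation}

\begin{lemma}\label{la:link}
If $n\le N$ and $g$ links $c$, then \textsc{Link} outputs a chain of length $m-2$.
\end{lemma}
\begin{proof}
The supports of $c$ and $c^{g^k}$ meet only if $k$ is congruent modulo $m$ to one of $0,\pm j,\pm i,\pm(i-j)$. In the range $1\le k\le2j$ this happens only for $k=j$, and then they share exactly one point. So a product of consecutive elements $c^{g^k}$ from this range commutes with $c$ if and only if it omits $k=j$. It follows that Step~1 finds $d$ with $j\le d<2j$, and that Step~2 maintains $a<j\le a+d$. Thus $f=g^j$.

As $\gcd(j,m)=1$, the points $v_k:=v^{f^k}$ form an $m$-cycle of $f$. We have $c=(v_0,v_1,v'')$ and $c^f=(v_1,v_2,(v'')^f)$, and the five points involved are distinct. For $b=c$ we get
\[
t=(v_0,v_1,v'')(v_0,v_2,v'')^{-1}=(v_0,v_1,v_2).
\]
Now $ft^{-1}$ fixes $v_0$ and $v_1$ and has the cycle $(v_2,\dots,v_{m-1})$. Hence the terms of the chain run cyclically through the elements $(v_0,v_1,v_k)$ with $2\le k<m$, and its length is $m-2$.
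\end{proof}

\begin{algorithm}[\textsc{LongChain}]
\textit{Input:} A group $G$ and a bound $N$.\\
\textit{Output:} A chain of length at most $N-2$, with its length, or \fail.\\
\textit{Algorithm:}
\begin{enumerate}
\item Repeat the following $C_1$ times. Call \textsc{Seeds}, and choose random $w_1,w_2,g\in G$. For each listed $z$, compute $c:=\textsc{ThreeCycle}(z,w_1,w_2,N)$, and apply \textsc{Length} to the chains output by $\textsc{Link}(c,g,N)$.
\item If no chain was found, or one is longer than $N-2$, return \fail. Otherwise return a longest one.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{la:long}
If $G\in\{\Alt_n,\Sym_n\}$ with $n_0<n\le N$, then with probability at least $0.99$, \textsc{LongChain} returns a chain of length at least $0.99n-2$.
\end{lemma}
\begin{proof}
No chain is longer than $N-2$, since $G$ has no subgroup $\Alt_{N+1}$. Consider one repetition of Step~1. By Proposition~\ref{prop:seeds}, the list contains a seed with probability $\Omega(1)$, and the pair $w_1,w_2$ is mixing with probability $1-o(1)$. Given this, Proposition~\ref{prop:shrink} shows that the first seed in the list yields a $3$-cycle $c$ with probability $\Omega(1)$. The element $g$ is independent of $c$, so it links $c$ with probability $\Omega(1)$ by Proposition~\ref{prop:link}. Now apply Lemma~\ref{la:link} and take $C_1$ large.
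\end{proof}

\begin{lemma}\label{la:longcost}
\textsc{LongChain} uses $\mcO(1)$ random elements. It takes $\mcO(L(N)^{3/2})$ operations in version~(a) and $\mcO(\log^2N)$ in version~(b).
\end{lemma}
\begin{proof}
Each listed element costs $\mcO(\log^2N)$ operations in \textsc{ThreeCycle} and $\mcO(\log N)$ in \textsc{Link} and \textsc{Length}. In version~(b) a list has at most one element, and $\log E=\mcO(\log^2N)$. In version~(a) it has $\mcO(L(2N)^{3/4}\log N)$ elements, each with $\log E\le L(2N)^{1/\sqrt2}\log(2N)$. The claim follows since $3/4+1/\sqrt2<3/2$.
\end{proof}

\subsection{Auxiliary algorithms}\label{sec:aux}

Fix a chain $(t,g,e)$ of length $\ell\ge5$. Put
\[
m:=\ell+2,\qquad \Delta:=\{\alpha,\beta,0,\dots,\ell-1\},\qquad H:=\langle t_0,\dots,t_{\ell-1}\rangle=\AltOn(\Delta),
\]
and let $T$ be the set of $3$-cycles of $H$. An even permutation of $\Delta$ with bounded support is a word of bounded length in the terms $t_i$. So it can be constructed in $G$ with $\mcO(\log\ell)$ operations.

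Let $d_0\ge4$ be the largest power of two below $\ell$. The two \emph{top segments} $[0,d_0]$ and $[\ell-1-d_0,\ell-1]$ cover $[0,\ell-1]$. Further segments arise by splitting $[a,a+2d]$ into its \emph{halves} $[a,a+d]$ and $[a+d,a+2d]$. Say that $y\in G$ \emph{disturbs} $[a,a+d]$ if it does not commute with $u[a,d]$. By \eqref{eq:u}, an element that disturbs a segment with $d\ge2$ disturbs one of its halves.

\begin{algorithm}[\textsc{Identify}]
\textit{Input:} An element $y\in G$.\\
\textit{Output:} A $3$-cycle on $\Delta$, or \fail.\\
\textit{Algorithm:}
\begin{enumerate}
\item List the top segments disturbed by $y$. While the listed segments have more than five points, replace them by those of their halves that $y$ disturbs. If the list ever has more than $12$ entries, return \fail.
\item Compare $y$ with each $3$-cycle supported on $\alpha$, $\beta$ and the listed segments. Return the one equal to $y$, or \fail\ if there is none.
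\end{enumerate}
\end{algorithm}

\begin{lemma}\label{la:identify}
If $y\in T$, then \textsc{Identify} returns $y$ as a permutation of $\Delta$. Otherwise it returns \fail.
\end{lemma}
\begin{proof}
The second claim is ensured by Step~2. Let $y\in T$. If $d\ge4$ is a power of two, then $u[a,d]$ is a single cycle of length at least $5$. So $y$ disturbs $[a,a+d]$ exactly when its support meets this segment. A point lies in at most four segments of a given size. Hence the list never has more than $12$ entries, and it always covers $\supp y\setminus\{\alpha,\beta\}$.
\end{proof}

An \emph{arc} of a $3$-cycle $a$ is a pair $(v,v^a)$ with $v\in\supp a$. By considering the size of $\supp a\cap\supp b$, one checks that for $3$-cycles $a,b$,
\begin{equation}\label{eq:arc}
|ab|=2\quad\Longleftrightarrow\quad a\text{ and }b\text{ have exactly one arc in common.}
\end{equation}

\begin{algorithm}[\textsc{Normalise}]
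\textit{Input:} An element $r\in G$.\\
\textit{Output:} An element of $rH$, or \fail.\\
\textit{Algorithm:} Apply \textsc{Identify} to $t_0^r$ and $t_1^r$, and return \fail\ if either call fails. Otherwise let $(v,v')$ be their common arc. By a fixed rule depending only on $(v,v')$, choose $h\in H$ that moves at most four points and maps the pair $(v,v')$ to $(\alpha,\beta)$. Return $rh$.
\end{algorithm}

\begin{algorithm}[\textsc{MovedPoint}]
\textit{Input:} An element $y\in G$.\\
\textit{Output:} A point of $[0,\ell-1]$, or \fail.\\
\textit{Algorithm:}
\begin{enumerate}
\item If $t_i^y\notin\langle t_i\rangle$ for $i=0$ or $i=\ell-1$, return such an $i$.
\item If $y$ disturbs neither top segment, return \fail. Otherwise pass to disturbed halves until a segment $[a,a+1]$ is reached. Return $a$ if $t_a^y\notin\langle t_a\rangle$, and $a+1$ if not.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{la:auxcost}
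\textsc{Identify}, \textsc{Normalise} and \textsc{MovedPoint} each take $\mcO(\log\ell)$ group operations.
\end{lemma}
\begin{proof}
Store $g^d$ and $u[0,d]$ for the powers of two $d\le d_0$, and carry $g^a$ along with each segment $[a,a+d]$. Then each halving costs $\mcO(1)$ operations. Besides this, only a bounded number of elements of bounded support are constructed.
\end{proof}

\subsection{Passing to a normal subgroup}\label{sec:dense}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
For $d\in D$ and a random $g\in G$ we have $\prob(d^g\notin T)<1/4$. Hence any four elements of $D$ can be conjugated into $T$ simultaneously.

For $a,b\in D$ with $|ab|=2$, put
\[
Y(a,b):=\{a,b\}\cup\{d\in D: d\sim a,\ d\sim b\},
\]
so that $Y(a,b)^g=Y(a^g,b^g)$. Suppose that $a,b\in T$. By \eqref{eq:arc} we may write $a=(v,v',i)$ and $b=(v,v',j)$ with $i\ne j$. We claim that $Y(a,b)\cap T$ is the set of $3$-cycles of $H$ with the arc $(v,v')$. All of these lie in $Y(a,b)$. The elements $a^{-1}$ and $b^{-1}$ do not, as $ab^{-1}$ has order $3$. So any other $d\in Y(a,b)\cap T$ would have one of the arcs $(v',i),(i,v)$ and one of the arcs $(v',j),(j,v)$, which is impossible for a $3$-cycle. This proves the claim. In particular, $Y(a,b)\cap T$ is a star generating $H$.

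Fix such $a,b\in T$, and put $Y:=Y(a,b)$ and $K:=\langle Y\rangle$. Given distinct $d,d'\in Y$, choose $g$ that conjugates $a,b,d,d'$ into $T$. Then $d^g$ and $d'^g$ lie in the star $Y(a^g,b^g)\cap T$, so $d\sim d'$. Thus $Y$ is a star, and $K\cong\Alt_n$ with $n=|Y|+2$. The subgroup $H=\langle Y\cap T\rangle$ is the alternating group on $m$ of the $n$ points.

Given any $d\in D$, choose $g$ that conjugates $a,b,d$ into $T$. Then
\[
d^g\in H=\langle Y(a^g,b^g)\cap T\rangle\le K^g,
\]
so $d\in K$. Therefore $K=\langle D\rangle$, which is normal in $G$. Since $\Aut(K)=\Sym_n$, the class $D$ consists of all $3$-cycles of $K$. Finally,
\[
0.908^3<\frac34<\frac{|T|}{|D|}=\frac{m(m-1)(m-2)}{n(n-1)(n-2)}\le\Bigl(\frac mn\Bigr)^3.\qedhere
\]
\end{proof}

Call the chain of Section~\ref{sec:aux} \emph{dense} if $|T|>\frac34|t^G|$. In that case $G$ has a normal subgroup $K=\AltOn(\Gamma)$, where $\Gamma\supseteq\Delta$ has $n$ points and $|\Gamma\setminus\Delta|<0.092n$. Conjugation on $K$ defines an action of $G$ on $\Gamma$ with kernel $Z:=\mathrm C_G(K)$ and image $\AltOn(\Gamma)$ or $\SymOn(\Gamma)$. Put $\Gamma^*:=\Gamma\setminus\{\alpha,\beta\}$.

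\begin{lemma}\label{la:aux}
Let the chain be dense.
\begin{enumerate}
\item $\textsc{Normalise}(r)$ succeeds if and only if $r$ maps $\alpha,\beta,0,1$ into $\Delta$. Its output fixes $\alpha$ and $\beta$, and maps the same points into $\Delta$ as $r$ does.
\item If $y$ stabilises $\{\alpha,\beta\}$, then $\textsc{MovedPoint}(y)$ returns a point of $[0,\ell-1]$ moved by $y$ if there is one, and \fail\ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(1) holds because $t_i^r=(\alpha^r,\beta^r,i^r)$ and $H$ stabilises $\Delta$. In part~(2), $y$ fixes $i$ if and only if $t_i^y\in\langle t_i\rangle$. If $y$ fixes $0$ and $\ell-1$ and disturbs neither top segment, then it fixes both segments pointwise by \eqref{eq:cycle}. If $y$ does not commute with $u[a,1]=(\alpha,\beta)(a,a+1)$, then it moves $a$ or $a+1$.
\end{proof}

\subsection{Construction of standard generators}

We keep the notation above. The next procedure takes a random element apart.

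\begin{algorithm}[\textsc{Dismantle}]
\textit{Input:} A chain in $G$ of length $5\le\ell\le N-2$, elements $w_1,w_2\in G$ and the bound $N$.\\
\textit{Output:} A tuple $(n',s',t',y)\in\mathbb N\times G^3$, or nothing.\\
\textit{Algorithm:}
\begin{enumerate}
\item Choose a random $r_0\in G$ and set $x:=\textsc{Normalise}(r_0)$. If this fails, return nothing. Set $y:=x$ and $J:=0$.
\item Perform $\lceil C_3\log N\rceil$ rounds as follows. Form a random word $r$ in $w_1,w_2$, and compute $\tilde r:=\textsc{Normalise}(r)$ and $i:=\textsc{MovedPoint}(y^{\tilde r})$. If neither call fails, then:
\begin{itemize}
\item increase $J$ by one and set $c_J:=\tilde r\,t_i\,\tilde r^{-1}$;
\item find the length $k_J$ of the chain $(c_J,x,1)$, returning nothing if it exceeds $2N$;
\item compute the element $u_J:=u[0,k_J-1]$ of that chain, and replace $y$ by $yu_J^{-1}$.
\end{itemize}
\item If $J=0$, return $(2,1,1,y)$. Otherwise return $(n',s',t',y)$, where
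\[
n':=2+\sum_{j=1}^Jk_j,\qquad s':=u_1\cdots u_J\prod_{j=2}^J(c_1c_j^{-1}c_1),\qquad t':=c_1.
\]
\end{enumerate}
\end{algorithm}

By Theorem~\ref{thm:length} and Lemma~\ref{la:auxcost}, this takes $\mcO(\log^2N)$ operations and one random element. For a dense chain, call an output \emph{complete} if $y$ fixes $\Gamma^*$ pointwise.

\begin{lemma}\label{la:dismantle}
Let the chain be dense. If Step~1 succeeds, then \textsc{Dismantle} has an output, and $n'\le n$. If the output is complete, then the following hold.
\begin{enumerate}
\item If $x$ has no fixed point in $\Gamma^*$, then $n'=n$. If $n'=n$, then $s',t'$ are standard generators of $K$, with $\alpha,\beta$ as the points $1,2$.
\item If $x$ acts as an even permutation, then $y\in Z$, and $y=1$ if and only if $x\in K$.
\item If $x$ acts as an odd permutation, then $y$ acts as $(\alpha,\beta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
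We claim that throughout Step~2, $y$ lies in $xK$, stabilises $\{\alpha,\beta\}$, and acts on $\Gamma^*$ as $x$ does with $J$ of its non-trivial cycles deleted. This holds initially. Suppose that both calls in a round succeed. By Lemma~\ref{la:aux}, $c_J=(\alpha,\beta,v_J)$ for a point $v_J\in\Gamma^*$ moved by $y$. As $x$ fixes $\alpha$ and $\beta$, the terms of $(c_J,x,1)$ are the elements $(\alpha,\beta,v_J^{x^i})$. So $k_J$ is the length of the cycle of $x$ through $v_J$, and $k_J\le n\le2N$. By \eqref{eq:cycle}, $u_J\in K$ is this cycle times $(\alpha,\beta)^{k_J-1}$. The round therefore deletes this cycle from $y$, which proves the claim. In particular $n'\le n$.

By \eqref{eq:transp}, $c_1c_j^{-1}c_1=(\alpha,\beta)(v_1,v_j)$. Multiplying by a transposition whose points lie in different cycles joins these cycles. So $s'$ induces a single cycle of length $n'-2$ on $\Gamma^*$. Since $s'\in K$ is even, it swaps $\alpha$ and $\beta$ exactly when $n'$ is even. This gives (1).

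For a complete output, $y$ acts either trivially or as $(\alpha,\beta)$. Since $y\in xK$, it has the same parity as $x$, and (2) and (3) follow from $K\cap Z=1$.
\end{proof}

\begin{lemma}\label{la:dismantleprob}
Let the chain be dense with $m\ge0.99n_0$, and let the pair $w_1,w_2$ be mixing on $\Gamma$. Then \textsc{Dismantle} gives an incomplete output with probability at most $8/C_3$. Moreover, for each of the following properties, the probability that Step~1 succeeds and $x$ has the property is at least $1/25$:
\begin{enumerate}
\item $x$ has no fixed point in $\Gamma^*$;
\item $x\in KZ\setminus K$, provided that $Z\ne1$;
\item $x$ acts as an odd permutation, provided that $G/Z\cong\Sym_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
With probability at least $0.8$, $r_0$ maps $\alpha$ and $\beta$ into $\Delta$. Condition on this event, and let $h$ be the element assigned to $(\alpha^{r_0},\beta^{r_0})$ by the rule in \textsc{Normalise}. Then $r_0h$ is uniformly distributed in the pointwise stabiliser $G_{\alpha\beta}$, which induces $\AltOn(\Gamma^*)$ or $\SymOn(\Gamma^*)$. Step~1 succeeds, with $x=r_0h$, unless $r_0h$ maps $0$ or $1$ out of $\Delta$. The latter has probability at most $0.2$.

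Each of the three properties holds for at least a quarter of $G_{\alpha\beta}$. Indeed, the proportion is $1/\exp(1)+o(1)$ for (1), at least $\frac12(1-1/|Z|)$ for (2), and $1/2$ for (3). This gives the bound $0.8\,(0.25-0.2)=1/25$.

Suppose that $y$ moves a point $v\in\Gamma^*$ at the start of a round. By Lemma~\ref{la:aux}, the round deletes a cycle if $r$ maps $\alpha,\beta,0,1,v$ into $\Delta$. This has conditional probability at least $1-5(0.092+1/n)\ge1/2$. A random element of $\AltOn(\Gamma^*)$ or $\SymOn(\Gamma^*)$ has at most $2(1+\log n)$ cycles on average. So the number of rounds needed to delete all cycles, counted as zero if Step~1 fails, has mean at most $4(1+\log n)\le8\log N$. Now apply Markov's inequality.
\end{proof}

We now assemble the procedures. The algorithm of Theorem~\ref{thm:main} takes a majority vote over independent runs of the following one.

\begin{algorithm}[\textsc{Recognise}]
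\textit{Input:} A group $G$ and a bound $N\ge9$.\\
\textit{Output:} An isomorphism type with standard generators, or \fail.\\
\textit{Algorithm:}
\begin{enumerate}
\item Choose $200\lceil1+\log_2(n_0!)\rceil$ random elements. Enumerate the subgroup they generate, stopping if more than $n_0!$ elements appear. If the enumeration finishes, solve the problem for this subgroup by exhaustive search and return the answer.
\item Call \textsc{LongChain}. Return \fail\ unless it gives a chain $(t,g,e)$ of length at least $0.99n_0-2$.
\item Apply \textsc{Identify} to $t^r$ for $C_2$ random elements $r$. Return \fail\ if fewer than $85\%$ of the calls succeed.
\item Choose random $w_1,w_2\in G$ and call \textsc{Dismantle} $150$ times. Return \fail\ if there is no output, or if some output has $y\ne1$ and $t^y=t$. Otherwise take $n',s',t'$ from an output with $n'$ maximal.
\item Return \fail\ unless $9\le n'\le N$, the chain $(t',s',(-1)^{n'-1})$ has length $n'-2$, and its element $u[0,n'-3]$ equals $s'$.
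\item If all outputs have $y=1$, return $\Alt_{n'}$ and $s',t'$. Otherwise take some output $y\ne1$. If $y^2=1$, $s'^y=s'$ and $t'^y=t'^{-1}$, return $\Sym_{n'}$ and $s',t',y$. If not, return \fail.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A run of \textsc{Recognise} uses $\mcO(1)$ random elements and, outside Step~2, $\mcO(\log^2N)$ operations. Lemma~\ref{la:longcost} bounds the cost of Step~2.

By (P1) and \eqref{eq:cycle}, the conditions on the chain in Step~5 hold if and only if $s',t'$ are standard generators of a subgroup $\Alt_{n'}$. The relations in Step~6 say that $y$ is an involution inducing the same automorphism of this subgroup as $(1,2)$. So any elements returned are standard generators of a subgroup of the stated type.

Call $G$ a \emph{target} if $G\cong\Alt_n$ or $G\cong\Sym_n$ with $9\le n\le N$. We exclude four events.
\begin{enumerate}
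\item[(i)] The enumeration in Step~1 finishes with a proper subgroup. A random element lies outside a given proper subgroup with probability at least $1/2$. So the mean number of elements needed to generate either $G$ or a subgroup of order above $n_0!$ is at most $2\lceil1+\log_2(n_0!)\rceil$, and this event has probability at most $0.01$.
\item[(ii)] $G$ is a target and is rejected in Step~2 or~3. Then $|G|>n_0!$, so $n>n_0$. By Lemma~\ref{la:long}, $m\ge0.99n$ with probability at least $0.99$. In that case (P2) gives $|T|\ge0.96\,|t^G|$, and Step~3 is passed with probability at least $0.99$ when $C_2$ is large. So this event has probability at most $0.02$.
\item[(iii)] A chain that is not dense passes Step~3. For large $C_2$ this has probability at most $0.01$.
\item[(iv)] A dense chain reaches Step~4, but the pair $w_1,w_2$ is not mixing, or some output is incomplete, or an applicable property of Lemma~\ref{la:dismantleprob} occurs in none of the calls. For large $C_3$ and $n_0$ this has probability at most
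\[
o(1)+1200/C_3+3\,(24/25)^{150}\le0.03.
\]
\end{enumerate}
Suppose that none of these occurs. An answer given in Steps~1 to~3 is then correct. If Step~4 is reached, the chain is dense, and we apply Lemma~\ref{la:dismantle}. If $Z\ne1$, then $G$ is not a target, and an output with $1\ne y\in Z$ makes Step~4 return \fail. If $Z=1$, then $G$ is $\AltOn(\Gamma)$ or $\SymOn(\Gamma)$. Each $y$ is then $1$ or $(\alpha,\beta)$, and the second value occurs if and only if $G=\SymOn(\Gamma)$. The maximal $n'$ equals $n$ and comes with standard generators of $K$. So Steps~4 to~6 give the correct answer.

Thus the verdict of a run, meaning its isomorphism type or \fail, is correct with probability at least $0.93$. Make $\mcO(\log\veps^{-1})$ runs and return the answer of one with the most frequent verdict. By Chernoff's bound, this verdict is correct with probability at least $1-\veps$. Any accompanying elements then generate a subgroup isomorphic to $G$, which must be $G$.

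To evaluate $\lambda$, use the chain $(t',s',(-1)^{n-1})$ formed from the standard generators. Its set $T$ consists of all $3$-cycles of $G$. Construct two $3$-cycles whose supports meet only in $i$, and apply \textsc{Identify} to their conjugates by $g$. The common point of the results is $i^{\lambda(g)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:matrix}]
If $n\ge9$ and $\Alt_n$ embeds in $\mathrm{PGL}_d(q)$, then $d\ge n-2$ \cite[Proposition 5.3.7]{KL}. So we may take $N=\max\{9,d+2\}$. Let \textsc{Seeds} list $a^E$ for a random $a$, where $E$ is the odd part of $\operatorname{lcm}(1,\dots,N)$, the exponent used in \cite{JLNP}. By Lemma~\ref{la:good}, with $\Lambda$ the set of odd numbers, this is a seed with probability $\Omega(1)$. Hence the proof of Theorem~\ref{thm:main} still applies.

The Frobenius normal form of a matrix, with a transforming matrix, can be found with $\mcO(d^\omega\log d\log\log d)$ field operations \cite{Sto}. To compute $a^E$, we then reduce $X^E$ modulo each invariant factor. As $\log E=\mcO(d)$, this takes $\mcO(d^2\log^2d)$ field operations with fast polynomial arithmetic. The $E$-th power of a companion block is the matrix of multiplication by this residue, and writing down all these blocks takes $\mcO(d^2)$ field operations. The rest of a run consists of $\mcO(\log^2N)$ group operations, each costing $\mcO(d^\omega)$.
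\end{proof}

\begin{remark}
If $G$ is known to be alternating or symmetric of some degree $n\ge9$, no bound $N$ is needed. Run the algorithm with $N=2^j$ and error probability $2^{-j}\veps$ for $j=4,5,\dots$ until it succeeds. With probability at least $1-\veps$, it answers correctly at some $N<2n$.
\end{remark}

\section{Probability estimates}\label{sec:prob}

It remains to prove the three propositions used in Lemma~\ref{la:long}. Throughout this section $G\in\{\Alt_n,\Sym_n\}$, where $n$ is large and $n\le N$.

\subsection{Elements that power to seeds}

Let $I_1$ and $I_2$ be the sets of integers in $[0.9n,0.92n]$ and in $(0.05n,0.07n]$. For a set $\Lambda$ of integers, call a permutation \emph{$\Lambda$-good} if it has cycles of lengths $k_1\in I_1\cap\Lambda$ and $k_2\in I_2\setminus\Lambda$.

\begin{lemma}\label{la:good}
The proportion $\gamma$ of $\Lambda$-good elements is the same in $\Alt_n$ and $\Sym_n$, and
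\[
\gamma\ge|I_1\cap\Lambda|\,|I_2\setminus\Lambda|/n^2.
\]
If $a$ is $\Lambda$-good and $E$ is divisible by $k_1$ but not by $k_2$, then $a^E$ is a seed.
\end{lemma}
\begin{proof}
A good permutation has only one cycle with length in $I_1$ and only one with length in $I_2$. For given $k_1,k_2$, such permutations form a proportion $1/(k_1k_2)$ of $\Sym_n$. At least $0.01n\ge2$ points lie outside the two cycles, so half of these permutations are even. Finally, $a^E$ fixes every point of the first cycle and moves every point of the second.
\end{proof}

\begin{proposition}\label{prop:seeds}
In both versions, \textsc{Seeds} lists a seed with probability $\Omega(1)$.
\end{proposition}
\begin{proof}
For version~(b), let $\Lambda$ be the set of odd numbers. Then $\gamma\ge10^{-4}-o(1)$, and $a^E$ is a seed whenever $a$ is good. An element with $k$ cycles has order at most $n^k$, so $\Ex\log|a|\le2(1+\log n)\log n$. For large $C_0$, Markov's inequality gives $\prob(\log|a|>C_0\log^2N)\le\gamma/2$, and the claim follows.

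For version~(a), consider the power of two $M$ with $n\le M<2n$, and let $\Lambda$ be the set of $B$-smooth numbers. A positive integer up to $n$ divides $E$ if and only if it lies in $\Lambda$. So it suffices to show that some $ab^i$ with $1\le i\le Q$ is good with probability $1-o(1)$.

By (P5) and monotonicity in $B$, the number of $B$-smooth integers up to $n$, and also the number up to $n/100$, is $nL(n)^{-1/\sqrt2+o(1)}$. In particular $|I_2\setminus\Lambda|=(0.02-o(1))n$. A smooth $k\le n/100$ can be multiplied by a power of two to land in $(n/200,n/100]$, and then by an integer at most $200$ to land in $I_1$. The result is smooth, as $B\ge200$, and each result arises from $\mcO(\log n)$ values of $k$. Hence
\[
\gamma\ge L(n)^{-1/\sqrt2-o(1)}.
\]

The mean number of points in cycles of $b$ of length at most $Q$ is at most $2Q=n^{o(1)}$. So with probability $1-o(1)$, each of $b,b^2,\dots,b^Q$ has at most $\sqrt n$ fixed points. Fix such a $b$, and for the moment let $a$ be uniform in $\Sym_n$.

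Write the indicator function of the good permutations as $F=\sum_\chi F_\chi\chi$, summed over the irreducible characters of $\Sym_n$. The coefficients are real, and $\sum_\chi F_\chi^2=\gamma$. By Lemma~\ref{la:good}, the trivial character has coefficient $\gamma$ and the sign character has coefficient $0$. All other irreducible characters have degree at least $n-1$. For $h=b^d$ with $1\le d\le Q$, the orthogonality relations and (P6) give
\[
\Ex\bigl(F(a)F(ah)\bigr)=\sum_\chi F_\chi^2\,\frac{\chi(h)}{\chi(1)}\le\gamma^2+\gamma(n-1)^{-1/64}.
\]
Thus $W:=\sum_{i=1}^QF(ab^i)$ has mean $Q\gamma$ and variance at most $Q\gamma+Q^2\gamma(n-1)^{-1/64}$. By Chebyshev's inequality,
\[
\prob(W=0)\le\frac1{Q\gamma}+\frac{(n-1)^{-1/64}}{\gamma}=o(1),
\]
because $3/4>1/\sqrt2$ and $\gamma=n^{-o(1)}$. Restricting $a$ to $\Alt_n$ at most doubles this probability.
\end{proof}

The exponent $3/4$ in the definition of $Q$ may be replaced by any constant above $1/\sqrt2$. So the exponent $3/2$ in Theorem~\ref{thm:main}(a) may be replaced by any constant above $\sqrt2$.

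\subsection{Commutators with a seed}

\begin{proposition}\label{prop:shrink}
If $z$ is a seed and the pair $w_1,w_2$ is mixing, then \textsc{ThreeCycle} returns a $3$-cycle with probability $\Omega(1)$.
\end{proposition}
\begin{proof}
Let $\delta:=|\supp z|/n\in[1/20,1/10]$. A point $v$ lies in $\supp z^r$ if and only if $v^{r^{-1}}\in\supp z$. For any set of at most $250$ points, the joint distribution of these events is therefore within $o(1)$ of that of independent events of probability $\delta$.

The element $y$ is never trivial. Let $\sigma$ and $\sigma'$ be the sizes of its support before and after an iteration, and condition on its value before the iteration. By (P3), the mean of $|\supp[y,z^r]|$ is at most $3(\delta+o(1))\sigma\le\sigma/3$.

If $\sigma\ge30$, then $\supp y$ contains ten disjoint pairs $\{v,v^y\}$. If $y$ commutes with $z^r$, it stabilises $\supp z^r$, so none of these pairs has exactly one point in $\supp z^r$. This has probability at most
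\[
(1-2\delta(1-\delta))^{10}+o(1)\le0.905^{10}+o(1)<0.4.
\]
For every $\sigma$ we conclude that $\Ex\sigma'\le\sigma/3+0.4\sigma+30\le\frac34\sigma+30$.

After $\lceil4\log N\rceil$ iterations the mean support size is at most
\[
(3/4)^{4\log N}n+120\le121.
\]
So with probability at least $1/2$ the last iteration starts with $\sigma\le250$. In that case the supports of $y$ and $z^r$ share exactly one point with probability at least $\sigma\delta(1-\delta)^{\sigma-1}-o(1)=\Omega(1)$, and then the output is a $3$-cycle by (P3).
\end{proof}

\subsection{Linking elements}

\begin{proposition}\label{prop:link}
A random $g\in G$ links a given $3$-cycle $(v,v',v'')$ with probability $\Omega(1)$.
\end{proposition}
\begin{proof}
Fix $m,i,j$ satisfying \eqref{eq:link}. In $\Sym_n$, the cycle through $v$ has length $m$ with probability $1/n$. Given this, $(v^{g^j},v^{g^i})$ is a uniformly distributed pair of distinct points other than $v$. So the triple $(m,i,j)$ occurs with probability $1/(n(n-1)(n-2))$. The same holds in $\Alt_n$, since at least two points lie outside the cycle.

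Distinct triples give disjoint events. By M\"obius inversion, the number of admissible coprime pairs $(j,m)$ is $(6/\pi^2)n^2/1000+\mcO(n\log n)$. There are $n/10+\mcO(1)$ values of $i$. So the probability tends to $6\cdot10^{-4}/\pi^2$.
\end{proof}

\subsection{A lower bound}

We finish by showing that a logarithmic cost is necessary even to find the generator $t$. The proof is the standard argument of tracing a word through random permutations.

\begin{proposition}\label{prop:lower}
Let $k:=\lfloor\frac14\log_2n\rfloor$. With probability $1-o(1)$, no $3$-cycle can be obtained from $k$ random elements of $G$ by at most $k$ group operations.
\end{proposition}
\begin{proof}
The obtainable elements are the values of $\exp(\mcO(k\log k))$ reduced words, each of length at most $n^{1/4}$. Fix a non-empty one, and let the random elements be uniform in $\Sym_n$. Trace the word from $j:=\lfloor n^{1/4}\rfloor$ starting points in turn, each not visited before, and expose values of the permutations only as needed. At most $2\sqrt n$ points are ever visited.

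While a trace has met only new points, its next step is unexposed, because the word is reduced. That step reaches a visited point with probability at most $2\sqrt n/(n-2\sqrt n)$. So each starting point is moved by the word with conditional probability at least $1/2$. Hence the value of the word is a $3$-cycle with probability at most $j^32^{3-j}$. Passing to $\Alt_n$ multiplies this by at most $2^k$, and a union bound over the words completes the proof.
\end{proof}

\end{document}
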